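\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\allowdisplaybreaks

\title{The Exact Space Complexity of\\ Monotone Minimal Perfect Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It has been known since the early 1980s that about $\log_2 e$ bits per key are necessary and sufficient to describe a function that maps $n$ given keys from a large universe bijectively onto $\{1,\ldots,n\}$. Every construction of minimal perfect hash functions is measured against this number.

No such number has been available when the function must be monotone, that is, when each key must be sent to its rank. For a universe of size $u$, the cost per key is known to be of order $\log\log\log(u/n)$ over a wide range of parameters, but only up to a constant factor.

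In this paper we determine the cost to within $o(1)$ bits per key. If $u/n\to\infty$ and $\log\log u=o(n)$, then the optimal worst-case size of a monotone minimal perfect hash function is
\[
n\left(\log_2\log_2\log_2\frac un-1+o(1)\right)\ \text{bits}.
\]
With shared randomness we give a formula that needs no upper bound on $u$. It shows that the order of the keys ceases to be of any help at the sharp threshold $\log_2\log_2u=(2+o(1))n$. Both the upper and the lower bounds are new. They concern space alone, and the time to evaluate the function is unrestricted.
\end{abstract}

\section{Introduction and summary of contributions}\label{sec:intro}

A function that has to be correct on a few inputs, and may do as it pleases on the rest, can be far cheaper to describe than those inputs themselves. Minimal perfect hashing is the classical example. Listing $n$ keys from a universe of size $u$ takes about $\log(u/n)$ bits per key. (All logarithms are to base $2$ unless written $\ln$.) Yet Mehlhorn \cite{mehlhorn} and Fredman and Koml\'os \cite{fk} showed that \emph{some} bijection from the keys to $\{1,\ldots,n\}$ can be described with $\log e+o(1)$ bits per key, and no fewer, when $u/n\to\infty$ and $\log\log u=o(n)$. An arbitrary \emph{prescribed} bijection, on the other hand, needs about $\log n$ bits per key.

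The most useful bijection is often the increasing one, since it locates a key in a sorted table. Belazzougui, Boldi, Pagh and Vigna \cite{bbpv} called such a map a \emph{monotone minimal perfect hash function} and proved that $O(\log\log\log u)$ bits per key suffice. These functions are now a standard component of text indexes and key-value stores; see \cite{bbpv2,lemon,survey}.

How many bits they really require was asked repeatedly over the following decade, as recounted in \cite{afk}. Assadi, Farach-Colton and Kuszmaul \cite{afk} showed that the triple logarithm is the right order of growth. Kosolobov \cite{kosolobov} extended their result to small universes, where $u$ must be replaced by $u/n$. These theorems leave a constant factor undetermined, so they cannot tell whether a construction is succinct, in the sense of using $1+o(1)$ times the optimal space. We close this gap and also find the next term, which is the monotone counterpart of $\log e$.

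\subsection{Our contributions}

We think of a sender, Alice, who holds the set of keys, and a receiver, Bob, who will later be shown one key and asked for its rank. The length of Alice's message turns out to be governed by the single parameter
\begin{equation}\label{eq:a}
a=\tfrac12\log\log\frac un .
\end{equation}
When there are at most $a$ keys, Alice must spend $\log n$ bits on each of them, just as if the ranks were arbitrary. When there are many more than $a$ keys, she must spend $\log a=\log\log\log(u/n)-1$ bits on each. Theorem~\ref{thm:main} joins these two regimes by an explicit function, with an error of $o(1)$ bits per key throughout.

The lower bound comes from a new random set of keys, built on a balanced binary tree. On a universe of size $2^{2^{(2+o(1))m}}$, no function ranks its $m$ keys with probability larger than $(1+o(1))m^{-m}$, which is what blind guessing achieves. The upper bound splits the keys recursively by prefixes. It rests on the observation that the prefix lengths at which a set can be split form an interval, and that these intervals are nested. As a result, the bits spent on locating one split are credited to all the splits below it.

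\subsection{Relation to other treatments of monotone hashing}

The constructions in \cite{bbpv,bbpv2} use a trie to send each key to a small bucket, and then store its rank within the bucket. Buckets of about $\log\log u$ keys cost about $\log\log\log u$ bits per key, so the first term of our upper bound is to be expected. What is new on that side is the second term, for which the buckets must adapt to the input. The step from $u$ to $u/n$, by cutting the universe into intervals, appears in \cite{kosolobov}.

Our lower bound follows the framework of \cite{afk}. One finds a random set of $m$ keys that every fixed function is unlikely to rank, and places independent copies of it side by side. The idea of drawing the keys at nested random scales is also from \cite{afk}, and \cite{kosolobov} recasts it in terms of a hierarchy of blocks. In both papers the keys are generated one at a time, and the success probability is bounded by $m^{-\Omega(m)}$. The universe has size $2^{m^{m^2+m}}$ in \cite{afk} and $2^{2^{m^3}}$ in \cite{kosolobov}. Since a success probability of $m^{-m}$ is always attainable, these universes cannot give a coefficient above $1/2$ and $1/3$, respectively, in front of $n\log\log\log(u/n)$.

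We use two further known tools. The first is that a bounded martingale is nearly constant across a randomly chosen scale, as exploited by Drucker \cite{drucker} for predicting densities; see also \cite{qv}. The second is random coding. To separate one string from several others we use a random subset of suitably chosen density, and to turn a success probability into a message we send the index of the first successful trial in the Elias code \cite{elias}. Both steps are as in the partition compression scheme of Lastras et al.\ \cite{lastras}.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} defines the model and reduces it to a question about probabilities. Section~\ref{sec:summary} states and discusses the main results, and Section~\ref{sec:formal} proves them. Open questions and closing remarks are in Sections~\ref{sec:future} and~\ref{sec:conclusion}. Two elementary lemmas are proved in the Appendix.

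\section{Mathematical preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$ and put $0\log0=0$. Binary strings of equal length are ordered lexicographically, so that $\bits^w$ can be identified with $[2^w]$. Juxtaposition of strings denotes concatenation, and $\|\cdot\|$ is the Euclidean norm. All constants implied by $O(\cdot)$ are absolute.

\subsection{The storage problem}

Let $1\le n\le u$. A \emph{labeling} is a function $f:[u]\to[n]$. It \emph{ranks} a set $S=\{s_1<\cdots<s_n\}\subseteq[u]$ if $f(s_i)=i$ for every $i$. Alice encodes $S$ as a binary string, and Bob must decode this string to a labeling that ranks $S$.

\begin{definition}[deterministic and randomized cost]
Let $D(n,u)$ be the least $k$ for which a deterministic scheme can do this for every $S$ with messages of $k$ bits. In a randomized scheme, Alice and Bob share a random variable that is independent of $S$. For each of its values the messages form a prefix-free set, and Bob must be correct with probability one. Let $R(n,u)$ be the infimum, over randomized schemes, of the largest expected message length over all $S$.
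\end{definition}

The randomized model is that of \cite{afk}, except that messages there need not be prefix-free. Writing the length in front of a message shows that this changes the optimal cost by $O(1+\log n)$ bits at most.

\subsection{From bits to probabilities}

It is convenient to ask how well Bob can do with no message at all.

\begin{definition}[guessing cost]
Let
\[
\Phi(n,u)=-\log\ \max_{\nu}\ \min_{S}\ \Pr_{f\sim\nu}[f\text{ ranks }S],
\]
where $\nu$ ranges over distributions on labelings and $S$ over $n$-subsets of $[u]$. We put $\Phi(0,u)=0$.
\end{definition}

In the language of \cite{afk}, $2^{\Phi}$ is the fractional chromatic number of the conflict graph. The function $\Phi$ is nondecreasing in $u$, and a uniformly random labeling shows that
\begin{equation}\label{eq:trivial}
\Phi(n,u)\le n\log n .
\end{equation}
The following standard facts are proved in the Appendix.

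\begin{lemma}[bits and guesses]\label{lem:bits}
Let $1\le n\le u$ and $u\ge4$, and write $\Phi=\Phi(n,u)$.
\begin{enumerate}
\item[(i)] If there is a random $n$-subset of $[u]$ that every fixed labeling ranks with probability at most $2^{-t}$, then $\Phi\ge t$.
\item[(ii)] $\Phi\le R(n,u)\le\Phi+2\log(1+\Phi)+1$.
\item[(iii)] $\Phi\le D(n,u)\le\Phi+\log n+\log\log u+2$.
\end{enumerate}
\end{lemma}

\section{Summary of the main results}\label{sec:summary}

Our bounds are stated in terms of one function. For $0\le y\le1$ let
\[
\theta(y)=(1+y)\log(1+y)-2y .
\]
For real $x\ge0$ and $a>0$ define
\[
F(x,a)=x\log a+a\,\psi\!\left(\frac xa\right),\qquad\text{where}\quad
\psi(t)=\begin{cases}t\log t&\text{if }0\le t\le1,\\ \theta(t-\lfloor t\rfloor)&\text{if }t\ge1.\end{cases}
\]
We need the following properties, whose proofs are in the Appendix.

\begin{lemma}[elementary properties of $F$]\label{lem:F}
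\leavevmode
\begin{enumerate}
\item[(i)] If $x\le a$, then $F(x,a)=x\log x$. If $x=ka+r$ with an integer $k\ge1$ and $0\le r<a$, then
\[
F(x,a)=(k-1)\,a\log a+(a+r)\log(a+r)-2r,
\]
and this lies between $x\log a-a/8$ and $x\log a$.
\item[(ii)] $F(x,a)+F(x',a)\le F(x+x',a)$ for all $x,x'\ge0$.
\item[(iii)] If $0<a'\le a$, then $0\le F(x,a)-F(x,a')\le2x(a-a')/a'$. If in addition $a\le x$, then $F(x,a)-F(x,a')\ge2(a-a')$.
\end{enumerate}
\end{lemma}

The main theorem combines Theorems~\ref{thm:lower} and~\ref{thm:upper} below.

\begin{theorem}\label{thm:main}
There are absolute constants $a_0$ and $C$ such that, whenever $n\ge1$ and $a=\frac12\log\log(u/n)\ge a_0$,
\[
F(n,a)-Cn\,\frac{\log^2a}{a}\ \le\ \Phi(n,u)\ \le\ F(n,a)+Cn\sqrt{\frac{\log a}{a}} .
\]
\end{theorem}

By Lemma~\ref{lem:bits}(ii) and \eqref{eq:trivial}, it follows that $R(n,u)=F(n,a)+o(n)$ whenever $n\to\infty$ and $u/n\to\infty$.

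\subsection{Many keys -- Corollary \ref{cor:many}}

In the usual applications $n$ is much larger than $\log\log u$. The periodic part of $F$ is then negligible, and so is the advantage of shared randomness.

\begin{corollary}\label{cor:many}
If $u/n\to\infty$ and $\log\log u=o(n)$, then both $D(n,u)$ and $R(n,u)$ equal
\[
n\left(\log\log\log\frac un-1+o(1)\right).
\]
\end{corollary}

\begin{proof}
Here $a\to\infty$ and $a=o(n)$, so in particular $n\to\infty$. Lemma~\ref{lem:F}(i) gives $F(n,a)=n\log a+o(n)$. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:bits}.
\end{proof}

For example, if $u=n^c$ with $c>1$ fixed, the cost per key is $\log\log\log n-1+o(1)$, whatever the value of $c$.

\subsection{When order stops helping -- Corollary \ref{cor:threshold}}

The bound \eqref{eq:trivial} ignores the fact that ranks increase with the keys. We can say precisely how large the universe must be for this to be harmless. The proof is in Subsection~\ref{ss:threshold}.

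\begin{corollary}\label{cor:threshold}
If $n\ge2$ and $\log\log u\ge2n+15\lceil\log n\rceil^2$, then
\[
n\log n-\frac{5\lceil\log n\rceil}{n}\le\Phi(n,u)\le n\log n .
\]
If $0<\varepsilon<2$ is fixed and $\log\log u\le(2-\varepsilon)n$, then $\Phi(n,u)\le n\log n-\varepsilon n+o(n)$ as $n\to\infty$.
\end{corollary}

\subsection{Where the constant comes from}

The following informal account may help in reading the proofs. Storing the ranks of $m$ keys outright costs $m\log m$ bits. If Bob could tell the two halves of the set apart by a prefix test, the cost would be $m\log(m/2)$, a saving of $m$ bits. To cancel this saving, an adversary makes the length of the relevant prefix cost $m$ bits to describe. Inside each half he needs another $m/2$ bits of uncertainty, then $m/4$, and so on, for a total of $2m$.

These uncertainties are successive digits of one number, a position in a string of $\log(u/n)$ bits. Only $\log\log(u/n)$ digits are available. The largest set that the adversary can protect therefore has $m=\frac12\log\log(u/n)=a$ keys, and the factor $\frac12$ becomes the term $-1$ in Corollary~\ref{cor:many}.

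\section{Formal results}\label{sec:formal}

We prove the lower bound first and the upper bound second.

\subsection{A block on which guessing is optimal}

To generate $m$ keys, we choose a random prefix of random length. Half of the keys continue with a $0$ and half with a $1$, and both halves are generated recursively. At a typical prefix length, the proportions in which a labeling uses the ranks barely change as the prefix is extended. All $m$ keys then see the same proportions, and the product of these is at most $m^{-m}$. The difficulty is that the atypical lengths are far more likely than $m^{-m}$, so they cannot simply be discarded. We handle them by an induction in which the error is proportional to a variance.

\begin{theorem}[hard block]\label{thm:block}
Let $N\ge2$, $1\le m\le N$ and $0\le r\le m/2$ be integers, and let $L=\lceil\log N\rceil$. There are an integer $d\ge0$ with
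\[
\log(1+d)\le2(m-r)+15L^2
\]
and random strings $X_1<\cdots<X_m$ in $\bits^d$ with the following property. For every function $f$ on $\bits^d$ and all distinct values $c_1,\ldots,c_m$,
\[
\Pr[f(X_i)=c_i\text{ for all }i]\le4^r\,m^{-m}\,2^{5mL/N^2}.
\]
\end{theorem}

\begin{proof}
Put
\[
\delta=N^{-3},\qquad Q=12\delta^{-3},\qquad\gamma=1+2LN\delta,\qquad\beta_m=(\gamma/m)^m,\qquad\ell_m=\lceil\log m\rceil .
\]
If $m\le N$, the numbers $v_1,\ldots,v_m\ge0$ have sum at most $1$, and $0\le s\le2L\delta$, then the inequality of arithmetic and geometric means gives
\begin{equation}\label{eq:amgm}
\prod_{i=1}^m(v_i+s)\le\left(\frac{1+ms}{m}\right)^m\le\beta_m .
\end{equation}

\emph{The distribution.} We define a distribution $\mu_m$ on increasing $m$-tuples of strings of length $d_m$. For $m=1$, take $d_1=0$ and the empty string. For $m\ge2$, let $m_0=\lceil m/2\rceil$ and $m_1=\lfloor m/2\rfloor$, and note that $\ell_{m_0},\ell_{m_1}\le\ell_m-1$. Let $I_0=[m_0]$, $I_1=[m]\setminus I_0$ and
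\[
g=1+\max(d_{m_0},d_{m_1}).
\]
For an integer $M\ge1$, the distribution $\mu_{m,M}$ on tuples of strings of length $Mg$ is sampled as follows.
\begin{enumerate}
\item Choose $j$ uniformly from $\{0,\ldots,M-1\}$, and then $Y$ uniformly from $\bits^{jg}$.
\item Independently for $k=0$ and $k=1$, draw a tuple $(X_i')_{i\in I_k}$ from $\mu_{m_k}$.
\item For $i\in I_k$ let $X_i=Y\,k\,X_i'\,Z_i$, where the $Z_i$ are independent uniform strings that pad the length to $Mg$.
\end{enumerate}
The result is strictly increasing. We set $\mu_m=\mu_{m,Q2^m}$ and $d_m=Q2^mg$.

\emph{The length.} Let $\lambda=\log(4Q)=\log(48N^9)\le15L$. We claim that $\log(1+d_m)\le2m+\ell_m\lambda$. This is clear for $m=1$. If it holds for $m_0$ and $m_1$, then $\log g\le m+1+(\ell_m-1)\lambda$. For $M=Q2^{m-2r}$ we get
\begin{equation}\label{eq:length}
\log(1+Mg)\le1+\log M+\log g\le2(m-r)+\ell_m\lambda,
\end{equation}
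and the case $r=0$ proves the claim.

\emph{The induction hypothesis.} A \emph{profile} on $\bits^d$ is a function $\varphi=(\varphi_1,\ldots,\varphi_m)$ whose components are nonnegative and have sum at most $1$ at every point. For a string $y$ of length at most $d$, let $\varphi(y)$ be the average of $\varphi$ over all extensions of $y$. Let $\bar\varphi$ be the overall average. With $Z$ uniform in $\bits^d$, put
\[
V(\varphi)=\E\|\varphi(Z)-\bar\varphi\|^2\le\E\|\varphi(Z)\|^2\le1 .
\]
We show by induction on $m\le N$ that, for $X\sim\mu_m$ and every profile $\varphi$ on $\bits^{d_m}$,
\begin{align}
\E\prod_{i=1}^m\varphi_i(X_i)&\le2\beta_m,\label{eq:P1}\\
\E\prod_{i=1}^m\varphi_i(X_i)&\le\prod_{i=1}^m(\bar\varphi_i+2\ell_m\delta)+2\delta^{-2}V(\varphi)\beta_m.\label{eq:P2}
\end{align}
For $m=1$ the left side is $\bar\varphi_1\le1\le\beta_1$, so both hold.

\emph{One step of the recursion.} Let $m\ge2$ and assume \eqref{eq:P1} and \eqref{eq:P2} for $m_0$ and $m_1$. Let $M$ be arbitrary, let $X\sim\mu_{m,M}$, and let $\varphi$ be a profile on $\bits^{Mg}$. Condition on $Y=y$, and define
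\[
W(y)=\E_z\|\varphi(yz)-\varphi(y)\|^2,\qquad z\text{ uniform in }\bits^g .
\]
For $k\in\{0,1\}$, the function $\varphi^k(x)=(\varphi_i(ykx))_{i\in I_k}$ is a profile on $\bits^{d_{m_k}}$. The paddings are independent, and so are the two halves. Hence
\[
\E\Big[\prod_{i=1}^m\varphi_i(X_i)\ \Big|\ Y=y\Big]=T_0T_1,\qquad\text{where}\quad T_k=\E\prod_{i\in I_k}\varphi^k_i(X_i').
\]
With $x$ uniform in $\bits^{d_{m_k}}$, we have
\begin{equation}\label{eq:var}
\begin{aligned}
V(\varphi^k)+\sum_{i\in I_k}\big(\bar\varphi^k_i-\varphi_i(y)\big)^2
&\stackrel{(a)}{\le}\E_x\|\varphi(ykx)-\varphi(y)\|^2\\
&\stackrel{(b)}{\le}\E_z\big[\|\varphi(yz)-\varphi(y)\|^2\ \big|\ z\text{ starts with }k\big]
\stackrel{(c)}{\le}2W(y).
\end{aligned}
\end{equation}
Here (a) splits a mean square into variance and squared bias on the coordinates in $I_k$, (b) is Jensen's inequality, and (c) holds because the conditioning event has probability $1/2$.

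Define
\[
A_k=\prod_{i\in I_k}\big(\varphi_i(y)+(2\ell_m-1)\delta\big),\qquad E_k=4\delta^{-2}W(y)\beta_{m_k}.
\]
We claim that $T_k\le A_k+E_k$. If $2W(y)\le\delta^2$, then \eqref{eq:var} gives $\bar\varphi_i^k\le\varphi_i(y)+\delta$ and $V(\varphi^k)\le2W(y)$, so the claim follows from \eqref{eq:P2} and $\ell_{m_k}\le\ell_m-1$. If $2W(y)>\delta^2$, then \eqref{eq:P1} gives $T_k\le2\beta_{m_k}\le E_k$. Therefore
\begin{align*}
T_0T_1&\le A_0A_1+A_0E_1+E_0T_1\\
&\stackrel{(d)}{\le}A_0A_1+12\delta^{-2}W(y)\beta_{m_0}\beta_{m_1}\\
&\stackrel{(e)}{\le}A_0A_1+12\delta^{-2}W(y)\,2^m\beta_m .
\end{align*}
Step (d) uses $A_0\le\beta_{m_0}$, from \eqref{eq:amgm}, and $T_1\le2\beta_{m_1}$. Step (e) uses $m_0^{m_0}m_1^{m_1}\ge(m/2)^m$, which follows from the convexity of $x\log x$.

We now average over $Y$. Let $Z$ be uniform in $\bits^{Mg}$, and let $Z^{(j)}$ be its prefix of length $jg$. The vectors $\varphi(Z^{(j)})$, $0\le j\le M$, form a martingale from $\bar\varphi$ to $\varphi(Z)$. Its increments are orthogonal, so
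\[
\E\,W(Y)=\frac1M\sum_{j=0}^{M-1}\E\|\varphi(Z^{(j+1)})-\varphi(Z^{(j)})\|^2=\frac{V(\varphi)}{M}.
\]
Since $12\delta^{-2}=\delta Q$, we have shown that
\begin{equation}\label{eq:step}
\E\prod_{i=1}^m\varphi_i(X_i)\le\E\prod_{i=1}^m\big(\varphi_i(Y)+(2\ell_m-1)\delta\big)+\frac{Q2^m}{M}\,\delta\,V(\varphi)\beta_m .
\end{equation}
By \eqref{eq:amgm}, the product on the right never exceeds $\beta_m$.

\emph{Closing the induction.} Take $M=Q2^m$. Then \eqref{eq:step} is at most $(1+\delta)\beta_m$, which gives \eqref{eq:P1}. Next, $\E\|\varphi(Y)-\bar\varphi\|^2\le V(\varphi)$ by Jensen's inequality. So $\|\varphi(Y)-\bar\varphi\|\le\delta$ except with probability at most $\delta^{-2}V(\varphi)$, and \eqref{eq:step} is at most
\[
\prod_{i=1}^m(\bar\varphi_i+2\ell_m\delta)+(\delta^{-2}+\delta)V(\varphi)\beta_m .
\]
This gives \eqref{eq:P2}.

\emph{Conclusion.} The theorem is trivial for $m=1$. For $m\ge2$, use $\mu_{m,M}$ with $M=Q2^{m-2r}$ and $d=Mg$. The bound on $d$ follows from \eqref{eq:length}. Let $\varphi_i$ be the indicator of $f(x)=c_i$. This is a profile because the $c_i$ are distinct. By \eqref{eq:step}, the probability in the theorem is at most
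\[
(1+4^r\delta)\beta_m\le4^rm^{-m}(1+\delta)\gamma^m .
\]
Finally, $\log\big((1+\delta)\gamma^m\big)\le(N^{-3}+2mLN^{-2})\log e\le5mL/N^2$.
\end{proof}

\subsection{The lower bound}

We fill the universe with independent hard blocks of nearly $a$ keys each. One of them absorbs the remainder, which accounts for the periodic part of $F$.

\begin{theorem}[lower bound]\label{thm:lower}
If $a=\frac12\log\log(u/n)$ is sufficiently large, then $\Phi(n,u)\ge F(n,a)-O(n\log^2a/a)$.
\end{theorem}

\begin{proof}
Let $N=\lceil2a\rceil$, $L=\lceil\log N\rceil$ and $a'=\lfloor a-8L^2\rfloor$. For large $a$ we have $a'\ge a/2$.

If $n<a'$, take one block from Theorem~\ref{thm:block}, with parameters $(m,r)=(n,0)$. Otherwise write $n=ka'+r$ with $k\ge1$ and $0\le r<a'$. Take $k-1$ blocks with parameters $(a',0)$ and one with parameters $(a'+r,r)$. In every block $m\le N$, $r\le m/2$ and $m-r\le a'$. Its string length $d$ thus satisfies
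\[
\log(1+d)\le2a'+15L^2\le2a,
\]
so $2^d\le u/n$. There are at most $n$ blocks, and we can place them in disjoint intervals of $[u]$.

Sample the blocks independently and let $S$ be the union of their keys. The rank in $S$ of the $i$th key of a given block does not depend on the sample. For a fixed labeling, the probability of ranking $S$ is therefore a product of probabilities of the kind bounded in Theorem~\ref{thm:block}. By Lemma~\ref{lem:F}(i), the quantities $m\log m-2r$ of the blocks add up to $F(n,a')$. Hence
\[
\Phi(n,u)\stackrel{(a)}{\ge}F(n,a')-\frac{5nL}{N^2}\stackrel{(b)}{\ge}F(n,a)-\frac{2n(a-a')}{a'}-\frac{5nL}{N^2},
\]
where (a) is Lemma~\ref{lem:bits}(i) and (b) is Lemma~\ref{lem:F}(iii). Since $a-a'=O(\log^2a)$, the theorem follows.
\end{proof}

\subsection{Splitting by prefixes}

We turn to the upper bound, and assume for now that the keys lie in $\bits^w$. Bob will guess a recipe for splitting them into small groups. The recipe names the \emph{lengths} of certain prefixes but never the prefixes themselves, which would be far too expensive.

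\begin{definition}[plan]
A \emph{plan} is a finite rooted tree in which every node $v$ has a size $m_v\ge1$. Every internal node $v$ also has a depth $d_v\in\{0,\ldots,w\}$, an inner child $v'$ and an outer child $v''$ with $m_{v'}+m_{v''}=m_v$, and an offset $t_v\in\{0,\ldots,m_{v''}\}$.

The plan \emph{fits} $S\subseteq\bits^w$ if there are sets $S_v$ with $|S_v|=m_v$, equal to $S$ at the root, such that for every internal node $v$:
\begin{itemize}
\item $S_{v'}$ consists of the keys of $S_v$ that start with some string $y_v$ of length $d_v$, and $S_{v''}=S_v\setminus S_{v'}$;
\item $t_v$ keys of $S_v$ are smaller than all keys of $S_{v'}$.
\end{itemize}
\end{definition}

\begin{lemma}[from plans to labelings]\label{lem:plan}
Every plan determines a distribution on labelings that ranks each set it fits with probability at least
\[
\prod_{v\text{ leaf}}m_v^{-m_v}\prod_{v\text{ internal}}\frac1{e\,m_v}.
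\]
\end{lemma}

\begin{proof}
We define a random function $f_v:\bits^w\to[m_v]$ at every node, with independent choices at different nodes. At a leaf, $f_v$ is uniformly random. At an internal node, form $P_v\subseteq\bits^{d_v}$ by including each string independently with probability $1/m_v$, and let
\[
f_v(x)=\begin{cases}
t_v+f_{v'}(x)&\text{if $x$ has a prefix in }P_v,\\
f_{v''}(x)&\text{if it has none and }f_{v''}(x)\le t_v,\\
f_{v''}(x)+m_{v'}&\text{otherwise.}
\end{cases}
\]
Suppose that the plan fits $S$. Call a leaf $v$ good if $f_v$ ranks $S_v$; this has probability $m_v^{-m_v}$. Call an internal node $v$ good if $P_v$ contains $y_v$ and no other prefix of a key of $S_v$. This has probability at least $m_v^{-1}(1-1/m_v)^{m_v-1}\ge1/(em_v)$. These events are independent.

The keys of $S_{v'}$ are consecutive in $S_v$, with ranks $t_v+1,\ldots,t_v+m_{v'}$. So if all nodes are good, induction from the leaves shows that every $f_v$ ranks $S_v$. We take the function at the root.
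\end{proof}

The main expense in describing a plan lies in its depths. For $G\subseteq\bits^w$, let $c_G(d)$ be the largest number of keys of $G$ that share a prefix of length $d$. For an integer $b$ with $1\le b\le|G|/3$, define the set of \emph{balanced depths}
\[
J_b(G)=\big\{d\in\{0,\ldots,w\}:\ b\le c_G(d)\le|G|-b\big\}.
\]
Splitting off a most popular prefix at such a depth leaves at least $b$ keys on each side.

\begin{lemma}[balanced depths are nested]\label{lem:nested}
$J_b(G)$ is a nonempty interval of integers. If $G'\subseteq G$ and $|G'|\ge3b$, then $J_b(G')\subseteq J_b(G)$.
\end{lemma}

\begin{proof}
The function $c_G$ is nonincreasing, so $J_b(G)$ is an interval. We have $c_G(0)=|G|$ and $c_G(w)=1$. At the first $d$ with $c_G(d)\le|G|-b$,
\[
c_G(d)\ge\tfrac12c_G(d-1)>\tfrac12(|G|-b)\ge b,
\]
so the interval is nonempty.

A depth $d$ is balanced exactly when $c_G(d)$ and $|G|-c_G(d)$ are both at least $b$. Adding a key to $G$ raises $c_G(d)$ by $0$ or $1$, so it lowers neither quantity. This proves the inclusion.
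\end{proof}

\subsection{The upper bound}

Along any branch of the plan we maintain a window that contains all balanced depths. Narrowing the window by a factor of two costs one bit. We stop splitting once a group has roughly half as many keys as there are bits of uncertainty left. The function $F$ serves as a potential that pays for both the narrowing and the leaves.

\begin{theorem}[upper bound for strings]\label{thm:strings}
Let $h\ge3$ and $B\ge1$ be integers, let $w=2^h-1$, and let $1\le n\le2^w$. Then
\[
\Phi(n,2^w)\le F\Big(n,\frac h2+3B\Big)+O\Big(\frac{n\log h}{B}+\frac nh\Big).
\]
\end{theorem}

\begin{proof}
Given an $n$-set $S\subseteq\bits^w$, we build a plan that fits it, from the root down. To \emph{split} a node $v$ at depth $d_v$ means to take for $y_v$ a most popular prefix of that length in $S_v$. This determines the children and the offset.

\emph{Large nodes.} Call $v$ large if $m_v>h^2$, and small otherwise. A large node is split at any depth in $J_{\lfloor m_v/3\rfloor}(S_v)$. Since $m_v>9$, both children have size at most $3m_v/4$.

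\emph{Small nodes.} Every small node $v$ carries a window $U_v$, an interval of $2^{h_v}$ integers with $h_v\in\{0,\ldots,h\}$. We maintain the invariant
\begin{equation}\label{eq:invariant}
J_B(S_v)\subseteq U_v\qquad\text{whenever }m_v\ge3B .
\end{equation}
A small node is \emph{topmost} if it is the root or its parent is large. Such a node gets the window $\{0,\ldots,w\}$, with $h_v=h$. For every small node put
\[
a_v=\frac{h_v}2+3B .
\]
If $m_v\le a_v$, then $v$ is a leaf. Otherwise let $J=J_B(S_v)$ and $j_v=\lfloor\log|J|\rfloor$, so that $j_v\le h_v$ by \eqref{eq:invariant}. The interval $J$ contains a multiple of $2^{j_v}$. We take it as $d_v$ and split $v$ there.

Since $|J|<2^{j_v+1}$, the interval $J$ lies in
\[
\{d_v-2^{j_v+1},\ldots,d_v+2^{j_v+1}-1\}.
\]
If $j_v+2\le h_v$, both children receive this set as their window. Otherwise they inherit $U_v$. In either case \eqref{eq:invariant} holds for them by Lemma~\ref{lem:nested}, and
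\[
h_{v'}=h_{v''}=\min(h_v,\,j_v+2).
\]

\emph{Encoding the plan.} We visit the internal nodes in preorder. At each we write $m_{v'}$ and $t_v$, using $\lceil\log m_v\rceil$ bits apiece. At a large node we then write $d_v$ in $h$ bits. At a small node we write $j_v$ in $\lceil\log(h+1)\rceil$ bits, followed by the position of $d_v$ among the multiples of $2^{j_v}$ in $U_v$. This position takes
\[
h_v-j_v\le(h_v-h_{v'})+2
\]
bits.

A reader who knows $n$, $h$ and $B$ recovers all sizes and windows along the way. He therefore knows which nodes are leaves and where the encoding ends. So each encoding determines its plan, and the encodings that arise from the various $S$ form a prefix-free set.

By Kraft's inequality we can choose an encoding at random, without knowing $S$, so that one of length $k$ has probability at least $2^{-k}$. We then draw a labeling as in Lemma~\ref{lem:plan}. The result ranks $S$ with probability at least $2^{-(\Sigma_1+\Sigma_2+\Sigma_3)}$, where
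\begin{align*}
\Sigma_1&=\sum_{v\text{ leaf}}m_v\log m_v+\sum_{v\text{ small, internal}}(h_v-h_{v'}),\\
\Sigma_2&=\sum_{v\text{ small, internal}}O(\log h),\qquad\qquad
\Sigma_3=\sum_{v\text{ large}}O(h+\log m_v).
\end{align*}

\emph{The main term.} At a leaf, $m_v\log m_v=F(m_v,a_v)$ by Lemma~\ref{lem:F}(i). At a small internal node,
\begin{align*}
(h_v-h_{v'})+F(m_{v'},a_{v'})+F(m_{v''},a_{v''})
&\stackrel{(a)}{\le}2(a_v-a_{v'})+F(m_v,a_{v'})\\
&\stackrel{(b)}{\le}F(m_v,a_v).
\end{align*}
Step (a) uses $a_{v'}=a_{v''}$ and Lemma~\ref{lem:F}(ii). Step (b) is the last part of Lemma~\ref{lem:F}(iii), which applies because $a_{v'}\le a_v<m_v$. By induction, the subtree of a topmost small node $v$ contributes at most $F(m_v,h/2+3B)$ to $\Sigma_1$. The sizes of these nodes add up to $n$, so Lemma~\ref{lem:F}(ii) gives $\Sigma_1\le F(n,h/2+3B)$.

\emph{The error terms.} Every child of a small node has size at least $B$. The subtree of a topmost small node $v$ thus has at most $m_v/B$ internal nodes, and $\Sigma_2=O(n\log h/B)$.

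At a large node, $h+\log m_v=O(\sqrt{m_v})$. Charge $O(m_v^{-1/2})$ to each key of $S_v$. The large nodes that contain a given key have sizes above $h^2$, and these sizes grow by a factor of at least $4/3$ with each step toward the root. Each key is therefore charged $O(1/h)$ in total, and $\Sigma_3=O(n/h)$.
\end{proof}

It remains to replace $u$ by $u/n$.

\begin{theorem}[upper bound]\label{thm:upper}
If $a=\frac12\log\log(u/n)$ is sufficiently large, then $\Phi(n,u)\le F(n,a)+O\big(n\sqrt{\log a/a}\big)$.
\end{theorem}

\begin{proof}
Let $h=\lceil2a\rceil+2$, $w=2^h-1$, $B=\lceil\sqrt{a\log a}\,\rceil$ and $\eta=n/u=2^{-4^a}$. Then $w\ge2\log(u/n)$. Cut $[u]$ into $K=\lceil u/2^w\rceil$ consecutive intervals of size at most $2^w$, and regard each as a subset of $\bits^w$. We have $K-1\le u/2^w\le\eta n$.

The numbers $n_1,\ldots,n_K$ of keys in the intervals can be chosen in $\binom{n+K-1}{n}$ ways. The standard estimate $\binom{n+k}{n}\le(1+k/n)^n(1+n/k)^k$ has a right side that increases with $k>0$. It follows that
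\[
\log\binom{n+K-1}{n}\le n\Big(\log(1+\eta)+\eta\log\Big(1+\frac1\eta\Big)\Big)=O(n\sqrt\eta).
\]
Guess $(n_1,\ldots,n_K)$ uniformly at random. On each interval $i$ with $n_i\ge1$, independently draw a labeling from a distribution that attains $\Phi(n_i,2^w)$, and add $n_1+\cdots+n_{i-1}$ to its values. Label the other intervals arbitrarily. Then
\begin{align*}
\Phi(n,u)&\le O(n\sqrt\eta)+\max_{n_1,\ldots,n_K}\sum_{i=1}^K\Phi(n_i,2^w)\\
&\stackrel{(a)}{\le}F\Big(n,\frac h2+3B\Big)+O\Big(n\sqrt\eta+\frac{n\log h}B+\frac nh\Big)\\
&\stackrel{(b)}{\le}F(n,a)+O\Big(\frac{nB}a+n\sqrt\eta+\frac{n\log h}B+\frac nh\Big),
\end{align*}
where both the guess and the maximum range over the counts that some $n$-set realizes. Step (a) is Theorem~\ref{thm:strings} together with Lemma~\ref{lem:F}(ii). Step (b) is Lemma~\ref{lem:F}(iii), since $a\le h/2+3B\le a+O(B)$. Each of the four error terms is $O(n\sqrt{\log a/a})$.
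\end{proof}

\subsection{The threshold}\label{ss:threshold}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
For the first part, apply Theorem~\ref{thm:block} with $N=m=n$ and $r=0$. The hypothesis gives $2^d\le u$, so the lower bound follows from Lemma~\ref{lem:bits}(i). The upper bound is \eqref{eq:trivial}.

For the second part, $\Phi$ is nondecreasing in $u$, so we may take $u=\lfloor2^{2^{(2-\varepsilon)n}}\rfloor$. Then $a\to\infty$ and $a\le(1-\varepsilon/2)n$. By Lemma~\ref{lem:F},
\[
F(n,a)\le F(n,n)-2(n-a)\le n\log n-\varepsilon n,
\]
and Theorem~\ref{thm:upper} finishes the proof.
\end{proof}

\section{Future directions}\label{sec:future}

\textbf{Query time.} We have not bounded the time needed to build or evaluate the function. The structure of \cite{bbpv} answers queries in $O(\log\log u)$ time. Can the space of Corollary~\ref{cor:many} be attained with the same query time?

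\medskip\noindent
\textbf{Very large universes without randomness.} When $\log\log u$ is comparable to $n$, Lemma~\ref{lem:bits} and Theorem~\ref{thm:main} determine $D(n,u)$ only up to about $\log\log u$ bits. We do not know how much of this term is needed.

\medskip\noindent
\textbf{The next term.} The two error terms in Theorem~\ref{thm:main} do not match. Both tend to zero very slowly as $u/n$ grows, so sharper estimates would be needed to say anything about keys of practical length.

\section{Concluding remarks}\label{sec:conclusion}

We have determined the space needed for monotone minimal perfect hashing to within $o(1)$ bits per key: it is $\log\log\log(u/n)-1$ bits per key whenever $u/n\to\infty$ and $\log\log u=o(n)$. The two bounds meet because they describe the same trade. Halving a group of $m$ keys saves $m$ bits, and the cost of locating the successive splits comes out of a single budget of $\log\log(u/n)$ bits.

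\begin{thebibliography}{99}

\bibitem{afk}
S.~Assadi, M.~Farach-Colton, and W.~Kuszmaul.
\newblock Tight bounds for monotone minimal perfect hashing.
\newblock In {\em Proceedings of the ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2023. arXiv:2207.10556.

\bibitem{bbpv}
D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna.
\newblock Monotone minimal perfect hashing: Searching a sorted table with $O(1)$ accesses.
\newblock In {\em Proceedings of the ACM-SIAM Symposium on Discrete Algorithms (SODA)}, 2009.

\bibitem{bbpv2}
D.~Belazzougui, P.~Boldi, R.~Pagh, and S.~Vigna.
\newblock Theory and practice of monotone minimal perfect hashing.
\newblock {\em ACM Journal of Experimental Algorithmics}, 16, 2011.

\bibitem{drucker}
A.~Drucker.
\newblock High-confidence predictions under adversarial uncertainty.
\newblock arXiv:1101.4446, 2011.

\bibitem{elias}
P.~Elias.
\newblock Universal codeword sets and representations of the integers.
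\newblock {\em IEEE Transactions on Information Theory}, 21(2):194--203, 1975.

\bibitem{lemon}
P.~Ferragina, H.-P. Lehmann, P.~Sanders, and G.~Vinciguerra.
\newblock Learned monotone minimal perfect hashing.
\newblock In {\em Proceedings of the European Symposium on Algorithms (ESA)}, 2023. arXiv:2304.11012.

\bibitem{fk}
M.~L. Fredman and J.~Koml\'os.
\newblock On the size of separating systems and families of perfect hash functions.
\newblock {\em SIAM Journal on Algebraic and Discrete Methods}, 5(1):61--68, 1984.

\bibitem{kosolobov}
D.~Kosolobov.
\newblock Simplified tight bounds for monotone minimal perfect hashing.
\newblock In {\em Proceedings of the Symposium on Combinatorial Pattern Matching (CPM)}, LIPIcs 296, pages 19:1--19:13, 2024. arXiv:2403.07760.

\bibitem{lastras}
L.~A. Lastras, B.~Trager, J.~Lenchner, W.~Szpankowski, C.~W. Wu, M.~S. Squillante, R.~Fagin, and A.~Gray.
\newblock Towards a unification of logic and information theory.
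\newblock arXiv:2301.10414, 2023.

\bibitem{survey}
H.-P. Lehmann, T.~Mueller, R.~Pagh, G.~E. Pibiri, P.~Sanders, S.~Vigna, and S.~Walzer.
\newblock Modern minimal perfect hashing: A survey.
\newblock arXiv:2506.06536, 2025.

\bibitem{mehlhorn}
K.~Mehlhorn.
\newblock On the program size of perfect and universal hash functions.
\newblock In {\em Proceedings of the IEEE Symposium on Foundations of Computer Science (FOCS)}, pages 170--175, 1982.

\bibitem{qv}
M.~Qiao and G.~Valiant.
\newblock A theory of selective prediction.
\newblock In {\em Proceedings of the Conference on Learning Theory (COLT)}, 2019. arXiv:1902.04256.

\end{thebibliography}

\appendix

\section{Proofs of the elementary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:bits}]
For (i), draw the labeling and the set independently. The labeling ranks the set with probability at most $2^{-t}$, so the same is true for some fixed set.

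For the lower bounds in (ii) and (iii), note that $R\le D$, and consider any randomized scheme. Draw the shared randomness. Then choose each possible message $c$ with probability at least $2^{-|c|}$, as Kraft's inequality allows, and decode it. If Alice's message for $S$ has the random length $k$, the resulting labeling ranks $S$ with probability at least $\E\,2^{-k}\ge2^{-\E k}$. Hence $\Phi\le R$.

For the upper bounds, let $f_1,f_2,\ldots$ be independent samples from a distribution that attains $\Phi$. In the randomized scheme this sequence is shared, and Alice sends the first index $i$ for which $f_i$ ranks $S$. Its mean is at most $2^\Phi$. The Elias $\delta$ code \cite{elias} is prefix-free and uses at most $\log i+2\log(1+\log i)+1$ bits. This is a concave increasing function of $i$, so Jensen's inequality gives (ii).

For (iii), let $T=\lceil2^\Phi n\ln u\rceil$. The probability that some $S$ is ranked by none of $f_1,\ldots,f_T$ is at most $u^n(1-2^{-\Phi})^T<1$. Some fixed list of $T$ labelings therefore serves every $S$, and $D\le\lceil\log T\rceil\le\Phi+\log n+\log\log u+2$.
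\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:F}]
(i) Both formulas follow by substitution. The function $\theta$ is convex, with $\theta(0)=\theta(1)=0$. Its minimum is attained at $1+y=4/e$ and equals $2-(4/e)\log e>-1/8$.

(ii) It suffices to show that $\psi(s)+\psi(t)\le\psi(s+t)$. If $s+t\le1$, this says $s\log s+t\log t\le(s+t)\log(s+t)$, which is clear. For the remaining case, let $\tilde\theta$ be the extension of $\theta$ with period $1$. We need two facts about it.

First, $\psi\le\tilde\theta$. The two agree on $[1,\infty)$. On $[0,1]$, the difference $\theta(t)-t\log t$ vanishes at both ends and has second derivative $\big(\frac1{1+t}-\frac1t\big)\log e<0$, so it is nonnegative.

Second, $\tilde\theta$ is superadditive. Indeed, for $y,z\in[0,1]$, convexity gives
\[
\theta(y)+\theta(z)\le\begin{cases}\theta(0)+\theta(y+z)&\text{if }y+z\le1,\\ \theta(1)+\theta(y+z-1)&\text{if }y+z\ge1,\end{cases}
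\]
and in both cases the right side is $\tilde\theta(y+z)$.

For $s+t\ge1$ we conclude that $\psi(s)+\psi(t)\le\tilde\theta(s)+\tilde\theta(t)\le\tilde\theta(s+t)=\psi(s+t)$.

(iii) Fix $x$. The function $a\mapsto F(x,a)$ is continuous, and it is constant for $a\ge x$. Suppose that $k<x/a<k+1$ for an integer $k\ge1$, and put $m=x-(k-1)a$, so that $a<m<2a$. By (i),
\[
F(x,a)=(k-1)\,a\log a+m\log m-2(m-a).
\]
Since $\partial m/\partial a=-(k-1)$, we obtain
\[
\frac{\partial F}{\partial a}=2+(k-1)\Big(2-\log\frac ma\Big).
\]
This lies between $2$ and $2k\le2x/a$. Integrating from $a'$ to $a$ gives all the stated inequalities.
\end{proof}

\end{document}
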